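\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{prop}{}
\newenvironment{Prop}[1]{\renewcommand\theprop{#1}\begin{prop}}{\end{prop}}
\newcommand{\Z}{\mathbb{Z}_3}

\begin{document}

\title{The $3$-Flow Conjectures for Apex Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tutte conjectured that every $4$-edge-connected graph has a nowhere zero $3$-flow, and Jaeger et al.~(1992) conjectured that every $5$-edge-connected graph is $\Z$-connected. Both statements are known in the plane and in the projective plane. Thomassen asked whether Tutte's conjecture holds for graphs that are one edge away from being planar, and Li et al.~(2022) showed that it does.

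We prove both conjectures for apex graphs, that is, for graphs that are one vertex away from being planar. More generally, we prove them for every graph that embeds in the projective plane after the deletion of one vertex. The degree of the deleted vertex is unrestricted.
\end{abstract}

\section{Introduction}

A \emph{prescription} for a graph $G$ is a function $p:V(G)\to\Z$ whose values sum to zero. An orientation of $G$ \emph{meets} $p$ if, at each vertex $v$, the indegree minus the outdegree is congruent to $p(v)$ modulo $3$. The graph is \emph{$\Z$-connected} if every prescription is met by some orientation. By a theorem of Tutte, $G$ has a nowhere zero $3$-flow exactly when the zero prescription can be met. The first of the following conjectures is due to Tutte, and the second to \citet{jlpt}.

\begin{conjecture}[$3$-Flow Conjecture]
Every $4$-edge-connected graph has a nowhere zero $3$-flow.
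\end{conjecture}

\begin{conjecture}[Strong $3$-Flow Conjecture]
All $5$-edge-connected graphs are $\Z$-connected.
\end{conjecture}

By a reduction of \citet{kochol}, the second conjecture implies the first. \citet{thomassen} showed that edge-connectivity $8$ forces $\Z$-connectivity, and \citet{ltwz} lowered this to $6$. The recent theorem that $(4k+2)$-edge-connected graphs have circular $(2+1/k)$-flows (see \citet{naserasr}) again gives $6$ when $k=1$.

At the conjectured connectivity, more is known for graphs that are close to planar. In the plane, the $3$-Flow Conjecture is Gr\"otzsch's Theorem in dual form. The strong version was proved there by \citet{laili}, and by a flow argument by \citet{rty}. In the projective plane the two conjectures were settled by \citet{sy} and by \citet{djr}, respectively. Thomassen (see \citet{jt}) asked what happens when a single edge is added to a planar graph. \citet{lmmswz} answered this as the main step in their proof of the $3$-Flow Conjecture for the torus.

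\begin{theorem}[\citet{lmmswz}]
If $G$ is $4$-edge-connected and $G-e$ is planar for some edge $e$, then $G$ has a nowhere zero $3$-flow.
\end{theorem}

\citet{dm} then bounded the density of flow-critical graphs on surfaces. They deduced the Strong $3$-Flow Conjecture for graphs that can be made planar by deleting three edges.

A graph $G$ is an \emph{apex graph} if $G-z$ is planar for some vertex $z$. To our knowledge, both conjectures have remained open for this class. Apex graphs have unbounded genus, and they may be arbitrarily many edge deletions away from planarity. The planar density bound is also false for them, as we recall in Section~\ref{discussion}. We prove both conjectures for a larger class.

\begin{theorem}
\label{main}
Let $G$ be a graph with a vertex $z$ such that $G-z$ embeds in the projective plane.
\begin{enumerate}
\item If $G$ is $5$-edge-connected, then $G$ is $\Z$-connected.
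\item If $G$ has no edge-cut of size $1$ or $3$, then $G$ has a nowhere zero $3$-flow.
\end{enumerate}
\end{theorem}

Our treatment of the projective plane uses an observation of \citet{djr}. They enlarge the induction to allow vertices of degree $4$ on a specified face, and reduce the graph by lifting and contracting. When a cut gets in the way, they use the fact that one of its two sides gives a planar problem, so that no vertex of the non-planar graph has to be oriented in advance. We apply this fact to $G-z$: whenever we contract a set, either that set or the contracted graph is planar.

The neighbours of $z$ can lie anywhere, so we cannot bound the number of vertices of degree $3$ that our reductions create. We control them with a potential instead. The potential method, with its use of lifts at triangles and of Euler's formula, is due to \citet{ky} in the dual setting and was adapted to flows by \citet{dm}. The new ingredients are a potential in which an edge at $z$ counts half as much as any other edge, and a description of the planar graphs at which the induction is tight (Lemma~\ref{fan}).

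Section~\ref{prelim} collects the tools, and Section~\ref{marked} contains the induction. Theorem~\ref{main} is deduced in Section~\ref{discussion}.

\section{Preliminaries}
\label{prelim}

\subsection*{Basic Definitions}

Graphs are finite and non-empty, and may have parallel edges. Loops are discarded. For $X\subseteq V(G)$, we write $e(X)$ for the number of edges of $G[X]$, and $G/X$ for the graph obtained by identifying $X$ to one vertex. To \emph{lift} two edges $ab$ and $ac$ \emph{at} $a$ is to replace them with an edge $bc$. We call a set $X$ connected or $\Z$-connected if $G[X]$ is. The following standard facts are used without comment.
\begin{enumerate}
\item Two vertices joined by at least two edges form a $\Z$-connected graph.
\item Adding an edge, identifying vertices, and undoing a lift all preserve $\Z$-connectivity.
\item If $X$ is $\Z$-connected, then a prescription can be met in $G$ whenever the induced prescription can be met in $G/X$. In particular, $G$ is $\Z$-connected if $G/X$ is.
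\end{enumerate}
A graph is \emph{reduced} if no set of at least two vertices is $\Z$-connected. Reduced graphs are simple, and their subgraphs are reduced.

\subsection*{Reduced Planar Graphs}

Define
$$\sigma(X)=5|X|-2e(X),$$
and let $\sigma(G)=\sigma(V(G))$. This function is submodular: $\sigma(X\cup Y)+\sigma(X\cap Y)\leq\sigma(X)+\sigma(Y)$. We need the planar case of the density theorem mentioned above.

\begin{theorem}[\citet{dm}]
\label{density}
Let $G$ be a connected planar graph with a prescription $p$ that cannot be met. Suppose that the induced prescription can be met whenever a non-empty set of edges is contracted. Then $2|E(G)|\leq 5|V(G)|-8$.
\end{theorem}

\begin{lemma}
\label{eight}
If $G$ is a reduced planar graph with at least two vertices, then $\sigma(G)\geq 8$.
\end{lemma}
\begin{proof}
By induction, $\sigma(X)\geq5$ for every non-empty proper subset $X$. Hence we may assume that $G$ is connected. Take a prescription that cannot be met. Partition $V(G)$ into as few connected sets as possible so that it still cannot be met after they are contracted. Theorem~\ref{density} applies to the contracted graph $Q$, and $\sigma(G)=\sigma(Q)+\sum_X(\sigma(X)-5)\geq8$, where the sum is over the parts.
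\end{proof}

A graph $G$ is \emph{tight} if it is reduced and planar, and $\sigma(G)=8$. A tight graph has an even number of vertices. If it is not $K_2$, then Lemma~\ref{eight} shows that it is $2$-connected and has minimum degree at least $3$. We call a tight graph \emph{minimal} if it is not $K_2$ and $\sigma(X)\geq9$ for each proper subset $X$ with $|X|\geq3$.

\subsection*{Cycles in the Projective Plane}

Let $H$ be embedded in the sphere or the projective plane. A set $X\subseteq V(H)$ is \emph{flat} if every cycle of $H[X]$ is contractible. We use four elementary facts; see \citet{mt} for background.
\begin{enumerate}
\item If $X$ is flat, then $H[X]$ is planar.
\item If $X$ is connected and not flat, then $H/X$ is planar.
\item Any two sets that are not flat intersect.
\item If $X$ and $T$ are flat and $X\cap T$ is connected, then the graph $H[X]\cup H[T]$ has only contractible cycles, and so is planar.
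\end{enumerate}

\subsection*{Diamonds}

A \emph{diamond} is a subgraph formed by two triangles $abc$ and $dbc$ with $a\neq d$. Its \emph{tips} are $a$ and $d$. In an embedded graph, an edge is \emph{bare} if it lies on no triangular face, and is a \emph{spine} if it lies on two. Let $e_0$ be the number of bare edges and $e_2$ the number of spines.

\begin{lemma}
\label{euler}
Let $H$ be a connected simple graph on $n\geq4$ vertices, with a $2$-cell embedding in the sphere ($\chi=2$) or the projective plane ($\chi=1$).
\begin{enumerate}
\item We have $5\sigma(H)\geq 24\chi+n+2e_0-2e_2$.
\item Let $R$ be an independent set of vertices of degree $3$ that contains a tip of every diamond. Then each vertex of $R$ lies on at most one triangular face. If it lies on one, then its third edge is bare. Moreover, $e_0\geq e_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $H$ has $m$ edges and $t$ triangular faces. Euler's formula gives $2m\leq4n-4\chi+t$, and counting sides of edges gives $3t=m-e_0+e_2$. Thus $5m\leq12n-12\chi-e_0+e_2$, which is (1).

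Two triangular faces at a vertex $y\in R$ would form a diamond with both tips adjacent to $y$, contradicting the independence of $R$. This proves the first two assertions of (2). Each spine lies opposite a vertex of $R$ on a triangular face. The third edge at that vertex is bare, and different spines yield different bare edges.
\end{proof}

\begin{lemma}
\label{minimal}
A minimal tight graph is $K_4$, or contains a diamond whose tips both have degree at least $4$.
\end{lemma}
\begin{proof}
Suppose that the graph $T$ is a counterexample. Then $T$ has at least six vertices. Its vertices of degree $3$ are independent, since deleting two adjacent ones does not change $\sigma$. They include a tip of every diamond. Lemma~\ref{euler} now gives $40=5\sigma(T)\geq48$, a contradiction.
\end{proof}

\subsection*{Fans}

We define \emph{$r$-fans} recursively. A copy of $K_2$ containing the vertex $r$ is an $r$-fan. Given an $r$-fan and a vertex $s\neq r$ in it, we obtain another by adding two adjacent vertices $u$ and $v$, each joined to both $r$ and $s$.

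In an $r$-fan $Q$, the vertex $r$ is adjacent to all others. If $Q\neq K_2$, then $Q-r$ is connected and its blocks are triangles. By choosing a suitable end block we can then find, avoiding any given vertex $y\neq r$, two adjacent vertices of degree $3$ whose other neighbours are $r$ and a common vertex $s$.

\begin{lemma}
\label{nonzero}
In an $r$-fan, every prescription that is not identically zero can be met.
\end{lemma}
\begin{proof}
This is clear for $K_2$. Otherwise let $u$, $v$, and $s$ be as in the last step of the construction. By induction, it suffices to orient the five edges at $u$ and $v$ so that $p(u)$ and $p(v)$ are met and the remaining prescription is not identically zero.

If $p(u)=p(v)=0$, make $u$ a source and $v$ a sink. This leaves the prescription at $r$ and $s$ unchanged. Otherwise, say $p(u)\neq0$. Lift $uv$ and $ur$, and orient $us$ to meet $p(u)$. For either direction of $vs$, the two edges between $v$ and $r$ can be oriented to meet $p(v)$. The two directions leave different values at $s$, so one of them is suitable.
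\end{proof}

\begin{lemma}
\label{fan}
Let $Q$ be a tight graph and let $r\in V(Q)$. Suppose that no diamond of $Q-r$ has a tip whose degree in $Q$ is at least $4$. Then $Q$ is an $r$-fan.
\end{lemma}
\begin{proof}
We use induction on $|V(Q)|$, and may assume that $Q$ is neither $K_2$ nor $K_4$. Choose $T$ so that $Q[T]$ is a minimal tight graph. Then $Q[T]$ has a diamond with a tip $y\neq r$ of degree at least $4$ in $Q$. This follows from Lemma~\ref{minimal}, or from the $2$-connectivity of $Q$ if $Q[T]=K_4$. By hypothesis, the diamond contains $r$.

Let $Q'$ be obtained by lifting the two edges of the diamond at $y$. The other three vertices of the diamond form a $\Z$-connected set in $Q'$. Let $X$ be a maximal $\Z$-connected set of $Q'$ containing them. Since $Q$ is reduced, $y\notin X$. Let $Q_1=Q'/X$, with $x$ the new vertex. Then $Q_1$ is reduced and planar, and $\sigma(Q_1)=17-\sigma(X)$, where $\sigma(X)$ is computed in $Q$. By Lemma~\ref{eight} and the choice of $T$,
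$$\sigma(X)\geq\sigma(X\cup T)+\sigma(X\cap T)-\sigma(T)\geq8+9-8=9.$$
Hence $Q_1$ is tight. As $r\in X$, the induction hypothesis shows that $Q_1$ is an $x$-fan. It is not $K_2$, because $y$ still has degree at least $2$.

Consequently $Q$ has adjacent vertices $u,v\notin X\cup\{y\}$ of degree $3$, with a common neighbour $s\notin X$ and with third neighbours $x_u,x_v\in X$. The graph $Q_2=Q-\{u,v\}$ is tight, and so is an $r$-fan by induction.

Suppose that $x_u\neq x_v$, and consider any prescription. For either direction of $ux_u$, we can orient $uv$ and $us$ to satisfy $u$, and then orient $vs$ and $vx_v$ to satisfy $v$. The two choices leave different values at $x_u$, so by Lemma~\ref{nonzero} one of them extends to $Q_2$. Thus $Q$ is $\Z$-connected, a contradiction.

Therefore $x_u=x_v$. The vertices $s,u,v,x_u$ form a diamond, and its tip $s$ has degree at least $5$. Hence $x_u=r$, and $Q$ is an $r$-fan.
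\end{proof}

\section{Marked Graphs}
\label{marked}

In the following definition, $H$ plays the part of $G-z$, and $M$ that of the neighbourhood of $z$. A pairing records lifts made at $z$.

\begin{definition}
A \emph{marked graph} is a graph $H$ that embeds in the projective plane, together with a set $M\subseteq V(H)$ of \emph{marks}. For $X\subseteq V(H)$, let
$$\rho(X)=\sigma(X)-|M\cap X|,$$
and let $\rho(H)=\rho(V(H))$.
\begin{enumerate}
\item A \emph{pairing} of $X$ is a matching $P$ of new edges whose ends lie in $M\cap X$. The marks of $X$ that $P$ does not cover are \emph{spare}.
\item The set $X$ is \emph{collapsible} if $H[X]$ is connected and $H[X]+P$ is $\Z$-connected for some pairing $P$. It is \emph{$s$-collapsible} if $P$ can be chosen with at least $s$ spare marks.
\item The set $X$ is \emph{sound} if it is $\Z$-connected or $1$-collapsible.
\item The marked graph is \emph{rigid} if no set of at least two vertices is collapsible.
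\end{enumerate}
\end{definition}

A rigid graph is reduced, its marks are independent, and its induced subgraphs are rigid. When there are no marks, rigid and reduced mean the same thing.

Suppose that we contract a collapsible set $X$ to a vertex $x$. We may leave $x$ unmarked, and if $X$ is $1$-collapsible we may instead mark it. In either case, if $Y\ni x$ is $s$-collapsible in the new graph (where $s\geq0$), then its preimage is $s$-collapsible in the old one. To see this, combine the two pairings, letting a spare mark of $X$ stand for $x$.

\begin{theorem}
\label{rigid}
Let $(H,M)$ be a rigid marked graph.
\begin{enumerate}
\item If $H$ is planar and has at least two vertices, then $\rho(H)\geq7$, with equality only if $|M|=1$.
\item In all cases $\rho(H)\geq3$. If $M=\emptyset$, then $\rho(H)\geq5$.
\end{enumerate}
\end{theorem}

Before proving this we record a consequence, in a form that is available during the induction.

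\begin{lemma}
\label{spare}
Let $s\in\{1,2\}$. Let $(H,M)$ be a reduced marked graph on $n$ vertices in which no set of at least two vertices is $s$-collapsible.
\begin{enumerate}
\item Suppose that Theorem~\ref{rigid}(1) holds for graphs on at most $n$ vertices. If $H$ is planar and $n\geq2$, then $\rho(H)\geq7-s$. When $s=1$, equality implies $|M|=2$.
\item Suppose that both parts of Theorem~\ref{rigid} hold for graphs on at most $n$ vertices. Then $\rho(H)\geq3-s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypotheses pass to induced subgraphs, and we use induction on $n$. If $|M|\leq2$, then (1) follows from Lemma~\ref{eight}, and (2) follows from Theorem~\ref{rigid}(2) applied with no marks. Assume that $|M|\geq3$.

Remove $s$ marks, and partition $V(H)$ into as few collapsible sets as possible. There are at least two parts, since $V(H)$ was not $s$-collapsible. Contract each part with more than one vertex to an unmarked vertex. The resulting marked graph $Q$ is rigid, and
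$$\rho(H)+s\geq\rho(Q)+\sum_X(\rho(X)-5),$$
where the sum is over the contracted parts and $\rho(X)$ uses the original marks.

For (1), we have $\rho(Q)\geq7$, and each term of the sum is at least $2-s$. This settles $s=2$. If $s=1$, then either the sum is non-empty or $Q$ has at least two marks. The right side is then at least $8$, so $\rho(H)\geq7$.

For (2), the terms from flat parts are non-negative by (1). If all parts are flat, the right side is at least $\rho(Q)\geq3$. Otherwise exactly one part is not flat, and $Q$ is planar. The right side is then at least $7+(3-s)-5\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
We run the same argument twice. In the \emph{plane case}, $(H,M)$ is a counterexample to (1) with as few vertices as possible. Then $|M|\geq2$ by Lemma~\ref{eight}. We embed $H$ in the sphere and set $\theta=8$.

In the \emph{projective case}, (1) has already been proved, and $(H,M)$ is a counterexample to (2) with as few vertices as possible. Then $H$ is not planar. We embed it in the projective plane, and set $\theta=5$ if $M=\emptyset$ and $\theta=3$ otherwise.

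In both cases $\rho(H)\leq\theta-1$. Write $V=V(H)$, and let $R$ be the set of unmarked vertices of degree $3$. We obtain a contradiction from the properties below. Extremal lifts are defined after the proof of~\ref{basic}.
\begin{description}
\item[MG1:] Proper subsets satisfy the bound $\theta$, and $H$ is connected.
\item[MG2:] A lift at a triangle is extremal, unless the set that it contracts is tight.
\item[MG3:] No flat set $T$ with $|T|\geq3$ has $\sigma(T)=8$.
\item[MG4:] The set $R$ is independent, and contains both tips of every diamond.
\item[MG5:] In the plane case, $|M|\geq4$.
\item[MG6:] If $abc$ is a triangle, $b\in M$, and $c$ is adjacent to a second mark, then $a\in R$.
\item[MG7:] Every mark has degree at least $3$, and a mark of degree $3$ is incident with a bare edge.
\end{description}

\begin{Prop}{MG1}
\label{basic}
Let $X$ be a non-empty proper subset of $V$ which, in the plane case, contains at least two marks. Then $\rho(X)\geq\theta$. Also, $H$ is connected, has at least four vertices, and is not $K_4$.
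\end{Prop}
\begin{proof}
The first statement is the minimality of $H$. In the projective case it implies that $H$ is connected, and the rest follows because $H$ is not planar.

In the plane case, each component of a disconnected $H$ would have $\rho\geq4$, so $H$ is connected. It has two non-adjacent marks, so it is not complete. On three vertices it would be a path with $\rho=9$.
\end{proof}

In particular, the embedding of $H$ is a $2$-cell embedding.

We now describe our only reduction. Let $abc$ be a triangle of $H$, and let $H'$ be obtained by lifting $ab$ and $ac$. The set $\{b,c\}$ is $\Z$-connected in $H'$. Fix a maximal sound set $X$ of $H'$ containing it, and call $X$ the \emph{closure} of the lift.

No collapsible set of $H'$ contains all of $a$, $b$, and $c$, since it would be collapsible in $H$. Thus $a\notin X$. Let $H_1=H'/X$, where the new vertex $x$ is marked if $X$ contains a mark. We write $\sigma_1$ and $\rho_1$ for the functions computed in $H_1$. The graph $H_1$ is $H/X$ with two edges from $a$ to $x$ deleted, so
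\begin{equation}
\label{change}
\rho(H)=\rho(H_1)+\gamma-4,\qquad\text{where }\gamma=\rho(X)-\rho_1(x).
\end{equation}

Every collapsible set of $H_1$ with at least two vertices contains $x$. By the maximality of $X$, none of them is sound. Hence $H_1$ is reduced, and Lemma~\ref{spare} applies to its induced subgraphs with $s=1$. If the triangle belongs to a diamond with tip $a$, we speak of a \emph{diamond lift}. The other tip then lies in $X$, because $H_1$ is simple.

The lift is \emph{extremal} if $M\subseteq X$, $\rho(X)=\theta$, the graph $H_1$ is tight, and, in the projective case, $X$ is not flat.

\begin{Prop}{MG2}
\label{lift}
If a lift is not extremal, then its closure $X$ is flat and $\sigma(X)=8$. Moreover, either $H_1$ is rigid, or we are in the plane case and $|M|=3$.
\end{Prop}
\begin{proof}
If $H_1$ is not rigid, let $Y$ be a maximal collapsible set of $H_1$ containing $x$. Then $|Y|\geq2$ and $a\notin Y$. Contracting $Y$ to an unmarked vertex gives a rigid graph $H_2$ with at least two vertices, and
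\begin{equation}
\label{second}
\rho(H_1)=\rho(H_2)+\rho_1(Y)-5.
\end{equation}
When $H_1$ is planar, $\rho(H_2)\geq7$ with equality only if $H_2$ has one mark, and $\rho_1(Y)\geq6$ with equality only if $Y$ has two marks. Together with Theorem~\ref{rigid}(1) for rigid $H_1$, this shows:
\begin{itemize}
\item[$(*)$] If $H_1$ is planar, then $\rho(H_1)\geq7$, with equality only if $H_1$ has one mark. If in addition $H_1$ is not rigid, then $\rho(H_1)\geq8$, with equality only if $H_1$ has three marks.
\end{itemize}

Suppose that $X$ is flat. If it has at least two marks, then $\rho(X)\geq8$ and $\gamma\geq4$. Otherwise $\gamma=\sigma(X)-5\geq3$. So either $\gamma\geq4$, or $\gamma=3$, $\sigma(X)=8$, and $H_1$ has exactly $|M|$ marks. There are three cases.

\begin{enumerate}
\item \emph{The plane case.} If $\gamma=3$, then $\rho(H_1)\leq8$ by \eqref{change}, and the result follows from $(*)$. If $\gamma\geq4$, then \eqref{change} and $(*)$ show that $\gamma=4$, that $\rho(H_1)=7$, and that $H_1$ has one mark. As $|M|\geq2$, we get $M\subseteq X$. Thus $\rho(X)=8$ and $\sigma(H_1)=8$, and the lift is extremal.

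\item \emph{The projective case, with $X$ flat.} Here $\rho(H_1)\leq\theta$ by \eqref{change}. Suppose that $H_1$ is not rigid. Since it is reduced, it has marks, and so $\theta=3$. Embed $H_1$ in the projective plane. If $Y$ is flat, then $\rho_1(Y)\geq6$ and $\rho(H_2)\geq3$. If not, then $\rho_1(Y)\geq2$, and $\rho(H_2)\geq7$ because $H_2$ is planar. Either way \eqref{second} gives $\rho(H_1)\geq4$, a contradiction. Hence $H_1$ is rigid. It has a mark exactly when $H$ does, so $\rho(H_1)\geq\theta$. Therefore $\gamma=3$, as required.

\item \emph{The projective case, with $X$ not flat.} Now $H_1$ is planar. If $x$ is marked, then $\theta=3$ and \eqref{change} gives $\rho(X)+\rho(H_1)\leq10$. By \ref{basic} and $(*)$, we have $\rho(X)=3$ and $\rho(H_1)=7$, and $x$ is the only mark of $H_1$.

If $x$ is unmarked, then $X$ has no marks, so $\rho(X)\geq5$. Thus $\rho(H)=\rho(X)+\rho(H_1)-9\geq3$. This forces $M=\emptyset$ and $\theta=5$, and then $\rho(X)=5$ and $\rho(H_1)=8$. In both situations the lift is extremal. \qedhere
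\end{enumerate}
\end{proof}

An extremal lift leaves a tight planar graph, to which we can apply Lemma~\ref{fan}.

\begin{claim}
\label{nested}
Let $W\subseteq V$ be such that the diamond lifts at all diamonds of $H[W]$ are extremal. If a lift at $a$ is extremal and its closure $X$ satisfies $X\cup W=V$, then $a\in R$.
\end{claim}
\begin{proof}
For any extremal lift, the vertex $a$ is unmarked, and it has degree at least $3$ because $H_1$ is connected. For non-empty $S\subseteq V-X$, counting edges gives
\begin{equation}
\label{grow}
\rho(X\cup S)=\theta+\sigma_1(S\cup\{x\})-
\begin{cases}9&\text{if }a\in S,\\ 5&\text{if }a\notin S.\end{cases}
\end{equation}
In particular, $\rho(X\cup S)\geq\theta+3$ when $a\notin S$.

Suppose that the claim fails, and choose a counterexample with $|X|$ maximum. Then $a$ has degree at least $4$. If $a$ were adjacent to $x$ in $H_1$, then \eqref{grow} would give $\rho(X\cup\{a\})=\theta-1$. By \ref{basic} we would have $H_1=K_2$, and $a$ would have degree $3$. So $a$ is not adjacent to $x$, and $H_1$ is not an $x$-fan.

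By Lemma~\ref{fan}, $H-X$ contains a diamond with a tip $a'$ of degree at least $4$. This diamond lies in $H[W]$, so the diamond lift at $a'$ is extremal. Let $X'$ be its closure.

The set $X\cap X'$ contains $M$. In the projective case it is non-empty, since neither $X$ nor $X'$ is flat. Thus $\rho(X\cap X')\geq\theta$ by \ref{basic}, and submodularity gives $\rho(X\cup X')\leq\theta$. As $a'\notin X$, applying \eqref{grow} to $X'$ shows that $X-X'$ is empty. But $X'$ also contains three vertices of the diamond, so $|X'|>|X|$. This contradicts the choice of $X$.
\end{proof}

The next claim is needed only in the projective case, where Theorem~\ref{rigid}(1) is available.

\begin{claim}
\label{identify}
Assume Theorem~\ref{rigid}(1). Then identifying two distinct vertices $u$ and $v$ of a tight graph $Q$ produces a $\Z$-connected graph.
\end{claim}
\begin{proof}
Mark $u$ and $v$. Then $\rho(Q)=6$, so some set $Y$ with $|Y|\geq2$ is collapsible. Since $Q$ is reduced, its pairing is the edge $uv$. Hence $Y$ becomes $\Z$-connected when $u$ and $v$ are identified, and it suffices to show that $Q/Y$ is $\Z$-connected.

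Contract $\Z$-connected sets in $Q/Y$ until the graph is reduced. The result arises from $Q$ by contracting disjoint connected sets, at least one of which has more than one vertex. It is therefore planar, and has $\sigma\leq5$ by Lemma~\ref{eight}. By the same lemma, it is a single vertex.
\end{proof}

\begin{Prop}{MG3}
\label{notight}
No flat set $T$ with $|T|\geq3$ has $\sigma(T)=8$.
\end{Prop}
\begin{proof}
Suppose otherwise, and take $T$ minimal, so that $H[T]$ is a minimal tight graph. Consider a diamond of $H[T]$, and the diamond lift at one of its tips $a$. Its closure $X$ meets $T$ in at least three vertices and omits $a$. Thus $\sigma(X\cap T)\geq9$.

We first show that the graph $H[X]\cup H[T]$ is planar. Only the projective case needs an argument. Let $X_0$ be a maximal $\Z$-connected set of $H'[T]$ containing the three vertices of the diamond other than $a$. Since $H_1$ is reduced, $X_0\subseteq X$. The graph $Q=H'[T]/X_0$ is reduced and planar, and $\sigma(Q)=17-\sigma(X_0)\leq8$. So $Q$ is tight. If $X\cap T\neq X_0$, then Claim~\ref{identify} shows that the image of $T$ in $H_1$ is $\Z$-connected. This is impossible, as the image contains both $x$ and $a$. Hence $X\cap T=X_0$ is connected. If $X$ is flat, then $H[X]\cup H[T]$ is planar, as desired. If $X$ is not flat, then the lift is extremal by \ref{lift}, and we shall not need planarity.

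For flat $X$, Lemma~\ref{eight} applied to $H[X]\cup H[T]$ gives $\sigma(X)+\sigma(T)-\sigma(X\cap T)\geq8$. Thus $\sigma(X)\geq9$, and the lift is again extremal by \ref{lift}.

Since $M\subseteq X$, we now have
$$\rho(X\cup T)\leq\rho(X)+\sigma(T)-\sigma(X\cap T)\leq\theta-1.$$
Hence $X\cup T=V$ by \ref{basic}. Claim~\ref{nested}, with $W=T$, shows that every tip of every diamond of $H[T]$ has degree $3$ in $H$. By Lemma~\ref{minimal}, $H[T]$ is $K_4$ and is a component of $H$. This contradicts~\ref{basic}.
\end{proof}

\begin{Prop}{MG4}
\label{tips}
If a lift at $a$ is extremal, then $a\in R$. The set $R$ is independent, and contains both tips of every diamond.
\end{Prop}
\begin{proof}
Every diamond lift is extremal by \ref{lift} and \ref{notight}, so Claim~\ref{nested} applies with $W=V$. Deleting two adjacent vertices of $R$ would change neither $\rho$ nor $M$, contrary to \ref{basic}.
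\end{proof}

Both parts of Lemma~\ref{euler} now apply to $H$.

\begin{Prop}{MG5}
\label{four}
In the plane case, $|M|\geq4$.
\end{Prop}
\begin{proof}
Lemma~\ref{euler} gives $5\sigma(H)\geq48+|V|\geq52$. Hence $\sigma(H)\geq11$, while $\rho(H)\leq7$.
\end{proof}

\begin{Prop}{MG6}
\label{private}
If $abc$ is a triangle, $b\in M$, and $c$ is adjacent to a mark $v\neq b$, then $a\in R$.
\end{Prop}
\begin{proof}
Suppose that $a\notin R$. The lift of $ab$ and $ac$ is then not extremal. By \ref{lift}, \ref{notight}, and \ref{four}, its closure is $\{b,c\}$ and $H_1$ is rigid. Since $M$ is independent, $v\neq a$. Thus $x$ and $v$ are adjacent marks of $H_1$, a contradiction.
\end{proof}

\begin{Prop}{MG7}
\label{degrees}
Every mark has degree at least $3$, and a mark of degree $3$ is incident with a bare edge.
\end{Prop}
\begin{proof}
Deleting a mark of degree at most $2$ does not increase $\rho$, contrary to \ref{basic} and \ref{four}.

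Suppose that a mark $v$ has degree $3$ and no bare edge. Then $v$ lies on two triangular faces, which form a diamond whose tips are neighbours of $v$. By \ref{tips}, these tips are non-adjacent members of $R$. Deleting them together with $v$ removes three vertices, seven edges, and one mark. This leaves $\rho$ unchanged, and gives the same contradiction.
\end{proof}

We finish by discharging. Give charge $1$ to each unmarked vertex, $-4$ to each mark, $2$ to each bare edge, and $-2$ to each spine. By Lemma~\ref{euler}(1), $5\rho(H)-24\chi$ is at least the total charge. Apply the following rules.
\begin{enumerate}
\item A bare edge with a marked end sends $2$ to that end.
\item An unmarked vertex with exactly one marked neighbour sends $1$ to it, provided that the edge between them is not bare.
\item Let $y\in R$ lie on a triangular face $ybc$, and let $yy'$ be its third edge, which is bare.
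\begin{enumerate}
\item If $y'$ is marked and $bc$ is a spine, then $y$ sends $1$ to $bc$.
\item If $y'$ is unmarked, then $yy'$ sends $1$ to $bc$ if it is a spine, and sends $1$ to the marked end of $bc$ if there is one.
\end{enumerate}
\end{enumerate}

In the setting of Rule 3, if $y'$ is marked, then $b$ and $c$ are not. Indeed, if $b$ were marked, then \ref{private} would put $c$ in $R$, although $c$ is adjacent to $y$. So no vertex pays under both Rule 2 and Rule 3(a). Each vertex of $R$ lies on at most one triangular face, and both $M$ and $R$ are independent. It follows that an unmarked vertex sends at most $1$, and a bare edge sends at most $2$.

By \ref{tips}, a spine receives $1$ on account of each of its two faces.

Finally, let $b$ be a mark. It receives $2$ from each incident bare edge. Let $bc$ be any other edge at $b$, lying on a triangular face $abc$. If $c$ has no second marked neighbour, then $b$ receives $1$ from $c$. Otherwise $a\in R$ by \ref{private}. The third neighbour of $a$ is then unmarked, as shown above, so $b$ receives $1$ under Rule 3(b). The vertex $a$ determines the edge $bc$, so these payments are distinct. By \ref{degrees}, $b$ receives at least $4$ in all.

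The total charge is therefore non-negative, and $5\rho(H)\geq24\chi$. This gives $\rho(H)\geq10$ in the plane case and $\rho(H)\geq5$ in the projective case. Both contradict $\rho(H)\leq\theta-1$.
\end{proof}

\section{Discussion}
\label{discussion}

We now restore the vertex $z$. Theorem~\ref{rigid} yields a bound on the degrees of the other vertices.

\begin{theorem}
\label{sparse}
Let $G$ be a reduced graph with a vertex $z$ such that $G-z$ has $n\geq1$ vertices and embeds in the projective plane. Then
$$\sum_{v\neq z}\deg(v)\leq5n-1.$$
If $G-z$ is planar and $n\geq2$, then the sum is at most $5n-5$.
\end{theorem}
\begin{proof}
Let $H=G-z$, and mark the neighbours of $z$. Since $G$ is simple, the sum equals $5n-\rho(H)$.

Suppose that a set $X$ is $2$-collapsible. In $G[X\cup\{z\}]$, create its pairing by lifts at $z$, and then contract $X$. At least two edges join the two remaining vertices. Hence $X\cup\{z\}$ is $\Z$-connected, a contradiction. Lemma~\ref{spare}, with $s=2$, now gives both bounds.
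\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For either statement, take a counterexample $G$ with as few vertices as possible. Contracting a connected set preserves the hypotheses, with the image of $z$ in place of $z$. Thus $G$ is reduced. By Theorem~\ref{sparse}, some vertex $v\neq z$ has degree at most $4$. This proves (1).

For (2), the degree of $v$ is $0$, $2$, or $4$. In the first two cases we delete or suppress $v$. The third is an instance of the splitting lemma of \citet{zhang}, and we include the short argument.

List the neighbours of $v$ as $v_1,v_2,v_3,v_4$ in their cyclic order in the embedding of $G-z$, inserting $z$ anywhere if it is a neighbour. Let
$$G_1=G-v+v_1v_2+v_3v_4,\qquad G_2=G-v+v_2v_3+v_4v_1.$$
Each $G_i-z$ embeds in the projective plane, and neither $G_i$ has a nowhere zero $3$-flow. Hence each $G_i$ has an edge-cut of size $1$ or $3$.

Such a cut of $G_1$ must separate $\{v_1,v_2\}$ from $\{v_3,v_4\}$. Otherwise, placing $v$ on a suitable side gives a cut of the same size in $G$. The cut has size $3$, since it corresponds to a cut of $G$ with two more edges. The same reasoning applies to $G_2$.

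Let $d$ denote the size of a cut in $G-v$. The two cuts divide $V(G)-v$ into four sets $V_1,\dots,V_4$, with $v_i\in V_i$ and $d(V_1\cup V_2)=d(V_2\cup V_3)=3$. Counting edges gives $d(V_i)+d(V_{i+2})\leq6$ for $i\in\{1,2\}$. By parity, there is an $i$ for which both terms are even. The cuts of $G$ around $V_i$ and $V_{i+2}$ are each one edge larger, so they are odd and have size at least $5$. Then $d(V_i)+d(V_{i+2})\geq8$, a contradiction.
\end{proof}

The planar bound in Theorem~\ref{sparse} leaves room for two further edges.

\begin{theorem}
Let $G$ be $5$-edge-connected, and let $F$ be a set of at most two edges such that $G-F$ is an apex graph. Then $G-F$, and hence $G$, is $\Z$-connected.
\end{theorem}
\begin{proof}
Contract $\Z$-connected sets of $G-F$ until it is reduced, and suppose that $n\geq1$ vertices remain besides the apex. The resulting graph is simple and $3$-edge-connected, so $n\geq2$. The degrees of these $n$ vertices sum to at least $5n-4$, contrary to Theorem~\ref{sparse}.
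\end{proof}

The degree of $z$ cannot be included in the sum in Theorem~\ref{sparse}. The graph $K_{3,t}$ is an apex graph whose average degree tends to $6$, and it is reduced. To see the latter, consider an induced subgraph $K_{j,k}$ with $j\in\{2,3\}$. Prescribe $1$ (if $j=2$) or $0$ (if $j=3$) at each vertex on the side of size $k$. Each of these vertices must be a source or a sink, so the other $j$ vertices all receive the same net flow, and unequal values cannot be met there. This example also shows that Lemma~\ref{eight} does not extend to apex graphs.

Our argument stops at the projective plane. On the torus and the Klein bottle, the final count gives only $\rho\geq0$, whereas keeping two spare edges at $z$ requires $\rho\geq3$. It would be interesting to know whether Theorem~\ref{main} can be proved when $G-z$ embeds in one of these two surfaces.

\end{document}
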